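# The multiplicative index theorem and the algebraic K-theory of smooth functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Bunke's conjectured index theorem for the Connes–Karoubi multiplicative character. We extend it from Dirac operators to all finitely summable Fredholm modules, on closed manifolds of any dimension. We determine the groups $K_n(C^\infty(X))$ for all $n\ge1$, together with their images in topological K-theory. We also classify the Schatten-smooth elements of $\operatorname{Ext}(X)$, which Douglas and Gong had classified modulo torsion.

## 1. Results

Let $X$ be a nonempty closed smooth manifold with a smooth triangulation, and let $X^{(k)}$ be its $k$-skeleton. Functions and forms are complex valued. We write $K_n$ for algebraic K-theory, $KU^*$ and $KU_*$ for topological K-theory and K-homology, and $\mathcal L^p$ for the Schatten ideals. The degree $k$ component of a Chern character is $\operatorname{ch}_k$.

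An *$n$-summable Fredholm module* consists of a unital $*$-representation $\pi$ of $C(X)$ on a separable Hilbert space and an operator $F=F^*=F^{-1}$, with $[F,\pi(f)]\in\mathcal L^n$ for smooth $f$. For odd $n$ we also require a grading $\gamma$ that commutes with $\pi$ and anticommutes with $F$. For even $n$ put $\gamma=1$. Such a module has a class $[F]\in KU_{n-1}(X)$ and a *multiplicative character* [CK]
$$\delta_F:K_n(C^\infty(X))\to\mathbb C/\mathbb Z .$$

### Previous results

* For $n>\dim X$, Bunke [Bu] constructed a regulator $\sigma_n:K_n(C^\infty(X))\to KU^{-n-1}(X;\mathbb C/\mathbb Z)$. He conjectured that $\delta_F=\langle\sigma_n(\cdot),[F]\rangle$ when $\dim X=n-1$ is odd and $F$ comes from a Dirac operator. He proved this on topologically trivial classes. He left open whether other classes exist in these degrees, and what the kernel and cokernel of $\sigma_n$ are. Earlier formulas treated Steinberg symbols on the circle [CP] and products of exponentials [Kd].
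* Suslin [Su] determined $K_n(\mathbb C)$. Karoubi [Ka, Appendix 4] showed that the image of $K_n(C^\infty(X))$ in $KU^{-n}(X)$ has rank at least $b_n(X)$ if $n$ is odd, or if $X$ is oriented of dimension $n$. For *continuous* functions, K-theory is known with finite coefficients (Fischer and Prasolov, see [Ro]) and in nonpositive degrees [CT2, Ao].
* The classification of Schatten-smooth extensions was begun by Douglas [Do] and Douglas–Voiculescu [DV]. Gong [Go] completed it modulo torsion.

### New results

A class $x\in K_n(C^\infty(X))$ has a closed $n$-form $\omega(x)$. On symbols it is given by [Bu, §2.6]
$$\omega\{u_1,\dots,u_n\}=\pm(2\pi i)^{-n}\,d\log u_1\wedge\dots\wedge d\log u_n. \tag{1}$$
The class also has a regulator $\sigma_Y(x)\in KU^{-n-1}(Y;\mathbb C/\mathbb Z)$ on $Y=X^{(n-1)}$, defined in §2. If $n>\dim X$, then $\sigma_Y=\sigma_n$.

**Theorem A (index theorem).** *Let $n\ge2$, let $F$ be any $n$-summable Fredholm module over $X$, and put $Y=X^{(n-1)}$. There are a class $z\in KU_{n-1}(Y)$ mapping to $[F]$ and an $n$-dimensional current $\Theta$ such that*
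$$\delta_F(x)=\langle\sigma_Y(x),z\rangle+\Theta(\omega(x))\pmod{\mathbb Z}$$
*for all $x\in K_n(C^\infty(X))$. Moreover $\partial\Theta=C_F-\operatorname{ch}_{n-1}(z)$, where the closed current $C_F$ is the top component of Connes' character of $F$.*

*In particular, if $n>\dim X$ then $\delta_F=\langle\sigma_n(\cdot),[F]\rangle$. Thus Bunke's conjecture holds.*

The pair $(z,\Theta)$ need not be unique when $n\le\dim X$.

Let $\operatorname{reg}:K_n(C^\infty(X))\to\widehat K_n(X)$ be Bunke's regulator to differential connective K-theory. It equals $\sigma_n$ when $n>\dim X$. Put
$$\Gamma_n=\{\xi\in KU^{-n}(X):\operatorname{ch}_k(\xi)=0\text{ for all }k<n\}.$$

**Theorem B (the K-groups).** *Let $n\ge1$.*

1. *The image of $K_n(C^\infty(X))$ in $KU^{-n}(X)\times\Omega^n_{cl}(X)$ consists exactly of the pairs $(\xi,\omega)$ with $\xi\in\Gamma_n$ and $[\omega]=\operatorname{ch}_n(\xi)$.*
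2. *The kernel and cokernel of $\operatorname{reg}$ are $\mathbb Q$-vector spaces. The cokernel is $\bigoplus_{j\ge1}H^{n-1-2j}(X;\mathbb C/\Lambda_{n,j})$, for $\mathbb Q$-subspaces $\Lambda_{n,j}\subset\mathbb C$ independent of $X$.*
3. *Put $u=b_n+b_{n+2}+\cdots$ and $v=b_{n-1}+b_{n-3}+\cdots$, where $b_k$ are the Betti numbers of $X$. Then*
$$K_n(C^\infty(X))\cong\mathbb Z^u\oplus\operatorname{Tors}KU^{-n}(X)\oplus(\mathbb Q/\mathbb Z)^v\oplus\mathbb Q^{(2^{\aleph_0})}.$$

For $n>\dim X$ the image in $KU^{-n}(X)$ is therefore exactly the torsion subgroup. Topologically nontrivial classes occur already in $K_4(C^\infty(\mathbb{RP}^3))$. We do not determine the spaces $\Lambda_{n,j}$. For a point, that is the open problem of finding the image of the classical regulator.

**Theorem C (smooth extensions).** *Let $X\subset\mathbb R^N$ be a closed submanifold or a finite polyhedron, let $m\ge1$ be an integer, and let $\tau\in\operatorname{Ext}(X)=KU_1(X)$. The following are equivalent.*

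* *(a) In some extension representing $\tau$, the coordinate functions have self-adjoint lifts $T_j$ with $[T_i,T_j]\in\mathcal L^m$.*
* *(b) $\tau$ is represented by a $2m$-summable Fredholm module.*
* *(c) $\tau$ lies in the image of $KU_1(X^{(2m-1)})$.*

On a polyhedron, smooth functions are restrictions from $\mathbb R^N$. The usual $\mathcal L^m$-smoothness asks for a $*$-linear lift of $C^\infty(X)$ that is multiplicative modulo $\mathcal L^m$. This follows from (b) and implies (a), so it is equivalent to both.

For example, an element of $\operatorname{Ext}(\mathbb{RP}^{2k})=\mathbb Z/2^k$ is $\mathcal L^m$-smooth exactly when it is killed by $2^m$. The Chern character cannot detect this obstruction.

The main analytic tool is an operator version of the Federer–Fleming deformation [FF], in the spirit of White's work on maps of small $p$-energy [Wh].

## 2. The regulator and Bunke's conjecture

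### 2.1 Multiplicative K-theory

Let $B$ be a unital Banach algebra or $C^\infty(X)$. We use connective K-theory and continuous cyclic homology. There is a natural map of fibre sequences of spectra ([CT1, §4], [Bu, §3.3])
$$\big(K^{rel}(B)\to K(B)\to K^{top}(B)\big)\longrightarrow\big(\Sigma CC(B)\to CC^-(B)\to CC^{per}(B)\big).$$
For $i\ge0$, the groups $\pi_iK^{top}(B)$ are the usual topological K-groups. Following Karoubi, put
$$\widehat K(B)=K^{top}(B)\times_{CC^{per}(B)}CC^-(B)=\operatorname{fib}\big(\operatorname{ch}:K^{top}(B)\to\Sigma^2CC(B)\big).$$
We obtain a natural map $\operatorname{reg}:K(B)\to\widehat K(B)$ and an exact sequence
$$K^{top}_{n+1}(B)\xrightarrow{\operatorname{ch}}HC_{n-1}(B)\xrightarrow{a}\widehat K_n(B)\xrightarrow{I}K_n^{top}(B)\to HC_{n-2}(B). \tag{2}$$
On relative K-theory, $\operatorname{reg}$ is $a\circ\operatorname{ch}^{rel}$.

Given a Fredholm module, add a degenerate one so that both eigenspaces of $F$ are infinite dimensional. Let $\mathcal M$ be the Banach algebra of operators $T$ that commute with $\gamma$ and satisfy $[F,T]\in\mathcal L^n$. Connes and Karoubi [CK] prove that $K^{top}_n(\mathcal M)=0$ and that the index is an isomorphism $\operatorname{ind}:K_{n+1}^{top}(\mathcal M)\to\mathbb Z$. The cyclic cocycle
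$$\phi(T_0,\dots,T_{n-1})=c_n\operatorname{Tr}\big(\gamma F[F,T_0]\cdots[F,T_{n-1}]\big)$$
is normalized by $\phi\circ\operatorname{ch}=\operatorname{ind}$.

By (2), the formula $\hat\delta(a(c))=\phi(c)\bmod\mathbb Z$ defines a map $\hat\delta:\widehat K_n(\mathcal M)\to\mathbb C/\mathbb Z$. The homomorphism $\pi:C^\infty(X)\to\mathcal M$ is continuous by the closed graph theorem. Put $\hat\delta_F=\hat\delta\circ\pi_*$. The definition of the multiplicative character then reads
$$\delta_F=\hat\delta_F\circ\operatorname{reg}.$$

### 2.2 Manifolds

Write $ku(X)$ for the spectrum of maps from $X$ to connective K-theory. The map $K^{top}(C^\infty(X))\to ku(X)$ is an isomorphism on nonnegative homotopy groups. Connes' computation of cyclic homology [Co] therefore identifies $\widehat K_n(C^\infty(X))$ with
$$\widehat K_n(X):=\pi_n\operatorname{fib}\Big(ku(X)\to\prod_{q\ge0}\Omega^{<q}(X)[2q]\Big). \tag{3}$$
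As in [Bu, §2.3], we normalize so that the map is the usual Chern character. Formula (3) makes sense on every manifold and defines Bunke's group $\widehat{ku}^{-n}(X)$. The map $\operatorname{reg}$ is his differential regulator, since both arise from the universal property of homotopification [Bu, §§2.4, 3.3].

Here
$$HC_{n-1}(C^\infty(X))=\Omega^{n-1}/d\Omega^{n-2}\oplus H^{n-3}\oplus H^{n-5}\oplus\cdots,$$
and (2) shows that the image of $I$ is $\Gamma_n$.

Define spectra
$$\mathbf E_m=\operatorname{fib}\Big(ku\to\prod_{q=0}^m\Sigma^{2q}H\mathbb C\Big),\qquad \mathbf E=\mathbf E_n .$$
The nonzero homotopy groups of $\mathbf E_m$ are $\pi_{2q-1}=\mathbb C/\mathbb Z$ for $0\le q\le m$ and $\pi_{2q}=\mathbb Z$ for $q>m$.

The factors with $q>n$ in (3) have homotopy in degrees at least $n+2$, so they may be omitted. The complex $\Omega^{\ge q}[2q]$ has homotopy in degrees at most $q$, and its $\pi_q$ is $\Omega^q_{cl}$. Comparing $\Omega$ with $\Omega^{<q}$ thus gives a natural exact sequence
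$$0\to\mathbf E^{-n}(X)\to\widehat K_n(X)\xrightarrow{\omega}\Omega^n_{cl}(X). \tag{4}$$
We have $[\omega(x)]=\operatorname{ch}_n(Ix)$, and $\omega(a(\alpha))=d\alpha$ for $\alpha\in\Omega^{n-1}(X)$.

Let $Y=X^{(n-1)}$. Replace forms by simplicial cochains of $Y$ in (3). By the analogue of (4), the resulting group is $\mathbf E^{-n}(Y)$, because $Y$ has no $n$-simplices. The map $\Sigma^{-1}ku\mathbb C/\mathbb Z\to\mathbf E$ has cofibre $\prod_{q>n}\Sigma^{2q}H\mathbb C$, so it is an isomorphism on the degree $-n$ cohomology of $Y$. Integration over simplices now defines
$$\sigma_Y:\widehat K_n(X)\to\mathbf E^{-n}(Y)=KU^{-n-1}(Y;\mathbb C/\mathbb Z)=\operatorname{Hom}(KU_{n-1}(Y),\mathbb C/\mathbb Z).$$
The last equality is the universal coefficient theorem. On $\mathbf E^{-n}(X)$, the map $\sigma_Y$ is restriction. We also write $\omega$ and $\sigma_Y$ for their composites with $\operatorname{reg}$.

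### 2.3 Flat classes

The spectrum $CC(B)$ is naturally an $H\mathbb C$-module. Hence $\operatorname{ch}$ factors naturally through $K^{top}(B)\wedge H\mathbb C$. Taking fibres gives a natural map
$$j:K^{top}_{n+1}(B;\mathbb C/\mathbb Z)\to\widehat K_n(B),\qquad j(\xi\otimes\lambda)=a(\lambda\operatorname{ch}\xi).$$
For $B=C^\infty(X)$ it is induced by $\Sigma^{-1}ku\mathbb C/\mathbb Z\to\mathbf E$.

**Proposition 2.1.** *For $c\in KU^{-n-1}(X;\mathbb C/\mathbb Z)$ we have $\hat\delta_F(jc)=\langle c,[F]\rangle$.*

*Proof.* Since $K_n^{top}(\mathcal M)=0$, we have
$$K_{n+1}^{top}(\mathcal M;\mathbb C/\mathbb Z)=K^{top}_{n+1}(\mathcal M)\otimes\mathbb C/\mathbb Z.$$
On this group $\hat\delta j(\xi\otimes\lambda)=\lambda\operatorname{ind}\xi$. By naturality, $\hat\delta_F(jc)=\hat\delta j(\pi_*c)=\operatorname{ind}(\pi_*c)$. This is the index pairing with $[F]$, with coefficients in $\mathbb C/\mathbb Z$. ∎

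If $n>\dim X$, then $j$ is an isomorphism with inverse $\sigma_X$. So Proposition 2.1 already proves Bunke's conjecture. The rest of Theorem A requires analysis.

## 3. A deformation theorem

In this section $X\subset\mathbb R^N$ is a closed submanifold or a finite polyhedron, and $p\ge2$ is an integer.

The finite complex $X/X^{(p)}$ is a homotopy retract of a closed manifold $M$: double a regular neighbourhood of a homotopy equivalent polyhedron. Let $g$ be the composite $X\to X/X^{(p)}\to M$, and put $*=g(X^{(p)})$.

After dilating $X$, there is a finite union $Q$ of unit lattice cubes that retracts onto $X$ and whose interior contains the closed $(2\sqrt N+2)$-neighbourhood $X'$ of $X$. By cellular approximation, homotopy extension and smoothing, the composite $Q\to X\to M$ is homotopic to a map $h$ that is smooth on the interior and equals $*$ near $Q^{(p)}$. Fix a real function $\zeta\in C_c^\infty(\operatorname{int}Q)$ with $\zeta=1$ on $X'$.

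Fix a smooth $\beta:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. For $0<\varepsilon<\frac12$ and $y\in[0,1]^N$ put
$$\theta_\varepsilon(t)=k+\beta\big((t-k-\tfrac12)/\varepsilon\big)\qquad(k\in\mathbb Z,\ k\le t\le k+1),$$
$$\psi_{\varepsilon,y}(x)=\big(\theta_\varepsilon(x_1+y_1),\dots,\theta_\varepsilon(x_N+y_N)\big).$$
This smooth map moves points by at most $2\sqrt N$. Hence $g_{\varepsilon,y}=h\circ\psi_{\varepsilon,y}|_X$ is smooth and homotopic to $g$.

For $f\in C^\infty(M)$ define
$$f_{\varepsilon,y}=\big(\zeta\cdot(f\circ h)\big)\circ\psi_{\varepsilon,y}\in C_c^\infty(\mathbb R^N).$$
On the $2$-neighbourhood of $X$ this equals $f\circ h\circ\psi_{\varepsilon,y}$.

Let $S_{\varepsilon,y}$ be the set of $x$ for which at least $p+1$ of the numbers $x_j+y_j$ lie within $\varepsilon$ of $\mathbb Z+\frac12$. The map $\psi_{\varepsilon,y}$ sends the complement of this set into the $p$-skeleton of the lattice. So if $f(*)=0$, then $f_{\varepsilon,y}$ vanishes off $S_{\varepsilon,y}$.

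**Lemma 3.1.** *Let $A=(A_1,\dots,A_N)$ be strongly commuting self-adjoint operators. Put $G_f=f_{\varepsilon,y}(A)$ and $\Pi=1_{S_{\varepsilon,y}}(A)$. The following estimates hold with constants independent of $A,\varepsilon,y$.*

1. *Let $\|\cdot\|_*$ be the operator norm or the $\mathcal L^p$-norm. If $T$ is bounded and $\|[T,e^{itA_j}]\|_*\le L|t|$ for all $t,j$, then $\|[T,G_f]\|_*\le C_fL/\varepsilon$.*
2. *For $K\in\mathcal L^p$ we have $\int_{[0,1]^N}\|K\Pi\|_p^p\,dy\le C\varepsilon^{p+1}\|K\|_p^p$.*

*Proof.* (1) For bounded commuting self-adjoint $B_j$, Duhamel's formula gives $\|[T,e^{itB_j}]\|_*\le|t|\,\|[T,B_j]\|_*$. Fourier inversion then gives
$$\|[T,u(B)]\|_*\le C_u\max_j\|[T,B_j]\|_*\qquad(u\in C_c^\infty(\mathbb R^N)).$$
Take $u=\zeta\cdot(f\circ h)$. Since $u$ has compact support, we may make $\theta_\varepsilon$ constant on each side of a large fixed interval without changing $f_{\varepsilon,y}$.

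Now $\theta_\varepsilon'$ is a sum of a fixed number of translates of $\varepsilon^{-1}\beta'(t/\varepsilon)$. Its Fourier transform therefore has $L^1$-norm $O(1/\varepsilon)$. Writing
$$\theta_\varepsilon(t)=\theta_\varepsilon(0)+\int\widehat{\theta'_\varepsilon}(\xi)\,\frac{e^{i\xi t}-1}{i\xi}\,d\xi,$$
we get $\|[T,B_j]\|_*\le CL/\varepsilon$ for $B_j=\theta_\varepsilon(A_j+y_j)$. This proves (1).

(2) Apply Jensen's inequality in an eigenbasis of $\Pi|K|^2\Pi$ on the range of $\Pi$. Since $p\ge2$, it gives
$$\|K\Pi\|_p^p\le\operatorname{Tr}(\Pi|K|^p). \tag{5}$$
The function $S\mapsto\operatorname{Tr}(1_S(A)|K|^p)$ is a measure of mass $\|K\|_p^p$. For each $x$, the set of $y$ with $x\in S_{\varepsilon,y}$ has measure at most $C\varepsilon^{p+1}$. Fubini's theorem finishes the proof. ∎

Thus, for a fixed finite number of operators $K$, a single $y$ gives $\|K\Pi\|_p\le C\varepsilon^{1+1/p}\|K\|_p$ for all of them.

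**Theorem 3.2.** *For every $p$-summable Fredholm module over $X$, there are smooth maps $g_k:X\to M$ homotopic to $g$ such that*
$$\|[F,\pi(f\circ g_k)]\|_p\to0\qquad\text{for all }f\in C^\infty(M).$$

*Proof.* Put $A_j=\pi(x_j)$, so that $G_f=\pi(f\circ g_{\varepsilon,y})$. Choose $y$ so that, for every $j$,
$$\|[F,A_j]\Pi\|_p=\|\Pi[F,A_j]\|_p\le C\varepsilon^{1+1/p}.$$
We may assume $f(*)=0$. Then $G_f=\Pi G_f=G_f\Pi$, and so
$$[F,G_f]=[F\Pi,G_f]+[\Pi F,G_f](1-\Pi).$$
Lemma 3.1(1), applied to $F\Pi$ and $\Pi F$, gives $\|[F,G_f]\|_p\le C_f\varepsilon^{1/p}$. Let $\varepsilon\to0$. ∎

## 4. Proof of Theorem A

**Lemma 4.1.** *Let $\pi_k:C^\infty(M)\to\mathcal M$ be continuous unital $*$-homomorphisms with $\|[F,\pi_k(f)]\|_n\to0$ for every $f$. Then $\hat\delta(\pi_{k*}x)\to0$ in $\mathbb C/\mathbb Z$ for every $x\in\widehat K_n(M)$.*

*Proof.* Let $\mathcal N$ be the Banach algebra of bounded sequences $(T_k)$ in $\mathcal M$ with $\|[F,T_k]\|_n\to0$. We first show that $K_n^{top}(\mathcal N)=0$.

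The identity $[F,T^{-1}]=-T^{-1}[F,T]T^{-1}$ shows that $\mathcal N$ and its matrix algebras are inverse closed in their $C^*$-closures. So we may pass to the closure $\overline{\mathcal N}$. Let $\mathcal B$ be the algebra of bounded sequences of operators on $\ell^2$, and let $\mathcal J$ be the ideal of null sequences of compact operators. Then $K_*^{top}(\mathcal B)=0$ by the Eilenberg swindle, and $K_1^{top}(\mathcal J)=0$.

* For odd $n$, the algebra $\overline{\mathcal N}$ is a split extension of $\mathcal B$ by $\mathcal J$. Its $K_1^{top}$ therefore vanishes.
* For even $n$, we have $\overline{\mathcal N}=\begin{pmatrix}\mathcal B&\mathcal J\\ \mathcal J&\mathcal B\end{pmatrix}$. Its quotient by $M_2(\mathcal J)$ is $(\mathcal B/\mathcal J)^2$, which has zero $K_0$. The map $K_0(\mathcal J)\to K_0(\overline{\mathcal N})$ factors through $K_0(\mathcal B)=0$. Hence $K_0(\overline{\mathcal N})=0$.

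The $\pi_k$ define a homomorphism $C^\infty(M)\to\mathcal N$, continuous by the closed graph theorem. By (2), it sends $x$ to $a(c)$ for some $c\in HC_{n-1}(\mathcal N)$. Therefore
$$\hat\delta(\pi_{k*}x)=\phi(\operatorname{ev}_{k*}c)\bmod\mathbb Z.$$
By Hölder's inequality, the multilinear forms $\phi\circ\operatorname{ev}_k$ are uniformly bounded and tend to zero on elementary tensors. So they tend to zero on the completed projective tensor product. ∎

**Proposition 4.2.** *If $x\in\mathbf E^{-n}(X)$ restricts to zero on $Y=X^{(n-1)}$, then $\hat\delta_F(x)=0$.*

*Proof.* Since $\pi_{2n}\mathbf E=0$, the class $x$ also vanishes on $X^{(n)}$. Use §3 with $p=n$. Then $x=g^*x'$ for some $x'\in\mathbf E^{-n}(M)$. Homotopy invariance gives $x=g_k^*x'$ for the maps of Theorem 3.2. By Lemma 4.1, the constant sequence $\hat\delta_F(x)=\hat\delta_F(g_k^*x')$ tends to zero. ∎

**Construction of $z$.** Put
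$$G=\mathbf E^{-n}(X),\qquad L=KU_{n-1}(Y),\qquad \mathcal H=\bigoplus_{j\ge0}H^{n-1-2j}(X;\mathbb C).$$
By Proposition 4.2, $\hat\delta_F|_G$ descends to a character $\chi$ of $\sigma_Y(G)\subset\operatorname{Hom}(L,\mathbb C/\mathbb Z)$.

The sequence $\mathcal H\xrightarrow{a}G\xrightarrow{I}KU^{-n}(X)$ is exact. The group $I(G)$ consists of the classes whose Chern character lies in degrees greater than $n$.

Let $G_0\subset G$ be the image of $(\tau_{\ge2n+2}\mathbf E)^{-n}(X)$. It restricts to zero on $Y$ for dimension reasons. Since $\tau_{\ge2n+2}\mathbf E\simeq\tau_{\ge2n+2}ku$, the subgroup $I(G_0)$ has finite index in $I(G)$. Hence the divisible group $\sigma_Ya(\mathcal H)$ has finite index in $\sigma_Y(G)$, and
$$\sigma_Y(G)=\sigma_Ya(\mathcal H)\oplus G_1\qquad\text{with $G_1$ finite.}$$

The map $\sigma_Ya$ is the reduction of a linear map $\mathcal H\to\operatorname{Hom}(L,\mathbb C)$ defined over $\mathbb Q$. So the real classes $\mathcal H_{\mathbb R}$ map onto a compact subtorus $G_2\subset\operatorname{Hom}(L,\mathbb R/\mathbb Z)$.

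On $\mathcal H$, the character $\chi\sigma_Ya$ is the reduction of the linear functional $\phi\circ\pi_*$. Thus $\chi$ is continuous on the compact group $G_2\oplus G_1$, and takes values in $\mathbb R/\mathbb Z$ there. By Pontryagin duality, it agrees on this group with evaluation at some $z\in L$.

Two complex linear functionals that agree modulo $\mathbb Z$ on $\mathcal H_{\mathbb R}$ are equal. We conclude that
$$\hat\delta_F(x)=\langle\sigma_Y(x),z\rangle\qquad(x\in G). \tag{6}$$
Take $x=jc$. Proposition 2.1 gives $\langle c,[F]\rangle=\langle c|_Y,z\rangle$ for every $c\in\operatorname{Hom}(KU_{n-1}(X),\mathbb C/\mathbb Z)$. Hence $z$ maps to $[F]$.

**Construction of $\Theta$.** By (4) and (6),
$$\hat\delta_F-\langle\sigma_Y(\cdot),z\rangle=t\circ\omega$$
for a character $t$ of $\omega(\widehat K_n(X))$. For $\alpha\in\Omega^{n-1}(X)$ we get $t(d\alpha)=\ell(\alpha)\bmod\mathbb Z$, where
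$$\ell(\alpha)=C_F(\alpha)-\int_{\operatorname{ch}_{n-1}(z)}\alpha,\qquad C_F=\phi\circ\pi_*|_{\Omega^{n-1}}.$$
Here $\operatorname{ch}_{n-1}(z)$ is a simplicial cycle, since $\dim Y\le n-1$.

The continuous linear functional $\ell$ is integer valued on closed forms, so it vanishes on them. By Hodge theory, $\Theta(d\alpha)=\ell(\alpha)$ defines a continuous functional on exact forms.

The group $\omega(\widehat K_n(X))$ is generated by the exact forms and by forms $\omega_i$ whose classes are a basis of the lattice $\operatorname{ch}_n(\Gamma_n)\subset H^n(X;\mathbb Q)$. Let $\Theta(\omega_i)\in\mathbb C$ be any lift of $t(\omega_i)$, and extend $\Theta$ to a current by Hahn–Banach. Composing with $\operatorname{reg}$ proves Theorem A. ∎

## 5. Proof of Theorem B

Let $\mathcal K$ be the sheafification of $U\mapsto K(C^\infty(U))$ on manifolds. The regulator comes from a map of sheaves $\mathcal K\to\widehat{ku}$, where $\widehat{ku}$ is the fibre in (3) [Bu, §§2.3–2.4]. Steps 1 and 2 adapt arguments known for continuous functions; compare [Ro, Ao].

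**Step 1: $K_n(C^\infty(X))=\pi_n\mathcal K(X)$ for $n\ge0$.**

For closed $Z\subset X$, let $\mathcal O_Z=C^\infty(X)/C_c^\infty(X\setminus Z)$. The rings for $Z\cup Z'$, $Z$, $Z'$ and $Z\cap Z'$ form a Milnor square whose ideal has local units. By [SW], nonconnective K-theory $\mathbb K$ sends this square to a pullback. Also, $\mathcal O_Z$ is the filtered colimit of the rings of the compact neighbourhoods of $Z$.

By [Lu, Theorem 7.3.4.9], $Z\mapsto\mathbb K(\mathcal O_Z)$ therefore defines a sheaf $\mathcal G$ on $X$. Its global sections are $\mathbb K(C^\infty(X))$ and its stalks are $\mathbb K(\mathcal O_x)$.

On stalks, $\mathcal K|_X\to\mathcal G$ is the connective cover. Sheaves on the finite-dimensional space $X$ are hypercomplete. Hence the cofibre, and its global sections, have homotopy only in negative degrees. This proves the claim.

**Step 2: rigidity.**

The ring $\mathcal O_x$ is henselian, by the implicit function theorem, and has residue field $\mathbb C$. Gabber [Ga] and Suslin [Su] give
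$$K(\mathcal O_x)/l\simeq K(\mathbb C)/l\simeq ku/l\qquad(l\ge1).$$
Thus $\mathcal K(X)\to ku(X)$ is an equivalence modulo every $l$. The fibre of $\widehat{ku}(X)\to ku(X)$ is rational, so the fibre $R$ of $\mathcal K(X)\to\widehat{ku}(X)$ is rational too.

Let $C_n$ be the cokernel of $\operatorname{reg}$ in degree $n$. The long exact sequence gives
$$C_n\subset\pi_{n-1}R,\qquad\ker(\operatorname{reg})=\pi_nR/C_{n+1}. \tag{7}$$
In particular, $C_n$ is torsion free.

**Step 3: the image of $\operatorname{reg}$ contains $a(\Omega^{n-1}(X))$.**

On $\mathbb C^n$, consider
$$\operatorname{reg}\{e^{z_1},\dots,e^{z_n}\}\mp a\big((2\pi i)^{-n}z_1\,dz_2\cdots dz_n\big).$$
By (1) and (4), this class lies in $\mathbf E^{-n}(\mathbb C^n)$. It vanishes at the origin, so it is zero. Now pull back to $X$. Every $(n-1)$-form is a finite sum of forms $f_1\,df_2\cdots df_n$, which proves the claim.

**Step 4: realizing cohomology classes.**

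We use the following consequence of [BBP, Theorem 1.1]. If $\mathcal F$ is a sheaf of spaces on manifolds and $\mathbb A^\bullet$ denotes the extended simplices, then the natural map
$$\pi_0\mathcal F(X)\to[X,|\mathcal F(\mathbb A^\bullet)|]$$
is surjective.

Apply this to $\Omega^{\infty+n}\mathcal K$, and put $\mathbf B_n=|\tau_{\ge n}\mathcal K(\mathbb A^\bullet)|$, with objectwise truncation. The functor $\Omega^{\infty+n}$ commutes with realizations of $n$-connective spectra. By Step 1 we get a surjection
$$K_n(C^\infty(X))\twoheadrightarrow\mathbf B_n^{-n}(X). \tag{8}$$

Keep only the factors $q<n$ in (3). As in the proof of (4), the resulting sheaf has the same $\tau_{\ge n}$ as the constant sheaf $\mathbf E_{n-1}$. This gives an exact sequence
$$\Omega^{n-1}(X)\xrightarrow{a}\widehat K_n(X)\to\mathbf E_{n-1}^{-n}(X)\to0.$$
It also gives a map of presheaves from $\tau_{\ge n}\mathcal K$ to that constant sheaf, and hence a map of spectra $\mathbf B_n\to\mathbf E_{n-1}$ over $ku$. By Step 3 and the naturality of (8),
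$$C_n=\operatorname{coker}\big(\mathbf B_n^{-n}(X)\to\mathbf E_{n-1}^{-n}(X)\big). \tag{9}$$

Recall that, naturally in a spectrum $\mathbf B$,
$$\mathbf B^{-n}(X)\otimes\mathbb Q=\bigoplus_kH^k(X;\pi_{n+k}\mathbf B\otimes\mathbb Q). \tag{10}$$
By (1), the symbol of the coordinates on the $q$-torus has nonzero Chern character in degree $q$. By (10), the map $\pi_{2q}\mathbf B_q\to\pi_{2q}ku=\mathbb Z$ is therefore nonzero. For $q\ge n$ it factors through $\mathbf B_n$. Hence
$$\pi_{2q}\mathbf B_n\otimes\mathbb Q\to\pi_{2q}ku\otimes\mathbb Q\quad\text{is onto for all }q\ge n. \tag{11}$$
By (8), (10) and (11), the image of $K_n(C^\infty(X))$ has finite index in $\Gamma_n$.

**Step 5: conclusion.**

Let $D\subset C_n$ be the image of $a(HC_{n-1})$. It is divisible, hence a direct summand. The quotient $C_n/D$ is the cokernel of $K_n(C^\infty(X))\to\Gamma_n$, which is finite by Step 4. Since $C_n$ is torsion free, $C_n=D$. Together with Step 3, this proves part 1.

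It follows that $C_n$ is a $\mathbb Q$-vector space. By (7), so is $\ker(\operatorname{reg})$. Now rationalize (9). By (11), only the groups $\pi_{2(n-j)-1}\mathbf E_{n-1}\otimes\mathbb Q=\mathbb C/\mathbb Q$ with $j\ge1$ contribute. Define $\Lambda_{n,j}/\mathbb Q$ to be the image of $\pi_{2(n-j)-1}\mathbf B_n\otimes\mathbb Q$ in this group. This proves part 2.

Finally, let $K_n^0$ be the kernel of the surjection $K_n(C^\infty(X))\to\Gamma_n$. The map
$$K_n^0\to HC_{n-1}(C^\infty(X))/\operatorname{ch}KU^{-n-1}(X)$$
has the same kernel and cokernel as $\operatorname{reg}$. Its target is a vector space modulo a free abelian group of rank $v$. Hence $K_n^0$ is divisible with torsion $(\mathbb Q/\mathbb Z)^v$, and
$$K_n(C^\infty(X))\cong K_n^0\oplus\Gamma_n,\qquad\Gamma_n\cong\mathbb Z^u\oplus\operatorname{Tors}KU^{-n}(X).$$
The whole group has cardinality at most $2^{\aleph_0}$. Its summand $K_n(\mathbb C)$ has exactly this cardinality, as $d\log$ of symbols in $\Omega^n_{\mathbb C/\mathbb Q}$ shows. This determines the dimension of the rational summand and proves part 3. ∎

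## 6. Proof of Theorem C

Compression by $(1+F)/2$ proves (b)⇒(a), because a product of two $\mathcal L^{2m}$-operators lies in $\mathcal L^m$.

### (a)⇒(c)

Use §3 with $p=2m$. It suffices to prove $g_*\tau=0$. Then $\tau$ comes from $X^{(2m)}$, and hence from $X^{(2m-1)}$, since $KU_1(X^{(2m)},X^{(2m-1)})=0$. We also write $\tau$ for the given homomorphism from $C(X)$ to the Calkin algebra of a Hilbert space $H$.

**A commuting dilation.** Put $W(\xi)=e^{i\xi\cdot T}$. Duhamel's formula shows that $\Delta(\xi,\eta)=W(\xi+\eta)-W(\xi)W(\eta)$ satisfies $\|\Delta\|_m\le C|\xi||\eta|$. Clearly $\|\Delta\|\le2$.

Fix a real $\rho\in C_c^\infty(\mathbb R^N)$ of $L^2$-norm one, and put $\rho_s(\xi)=s^{N/2}\rho(s\xi)$. Define an isometry
$$V:H\to L^2(\mathbb R^N,H),\qquad(Vv)(\xi)=\rho_s(\xi)W(\xi)v.$$
Let $U(\eta)=e^{i\eta\cdot A}$ be translation of the argument by $\eta$. The generators $A_j$ strongly commute. We have
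$$U(\eta)V-VW(\eta)=B+K,\qquad\|B\|\le Cs|\eta|,\quad\|K\|_p\le C(|\eta|/s)^{1/2}. \tag{12}$$
Indeed, $B$ has components $(\rho_s(\xi+\eta)-\rho_s(\xi))W(\xi+\eta)$, and $K$ has components $\rho_s(\xi)\Delta(\xi,\eta)$. The second bound follows from
$$\|K\|_p^2=\|K^*K\|_m\le2\int\rho_s^2\,\|\Delta\|_m\,d\xi.$$

Choose the scales
$$r=\varepsilon^{1+1/(2p)},\qquad s=\varepsilon^{1+1/p}.$$
Put $P=VV^*$ and $P_r=\int\rho_r(\eta)^2\,U(\eta)PU(\eta)^*\,d\eta$. Translating the weight gives $\|[P_r,U(\eta)]\|\le Cr|\eta|$. By (12),
$$P-P_r=B'+K',\qquad\|B'\|\le Cs/r,\quad\|K'\|_p\le C(rs)^{-1/2}.$$

Choose a smooth $\kappa$ that is supported in the $2$-neighbourhood of $X$ and equals $1$ on $X$. The fixed operator $Z=1-\int\hat\kappa(\eta)W(\eta)\,d\eta$ is compact. As $s\to0$, it can thus be approximated in norm by operators of $\mathcal L^p$-norm at most $s^{-1/2}$. Integrating (12) against $\hat\kappa$ now gives
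$$(1-\kappa(A))V=B''+K'',\qquad\|B''\|\to0,\quad\|K''\|_p\le Cs^{-1/2}.$$

Use Lemma 3.1(2) to choose $y$ for $K'$ and $(K'')^*$. Then $\|K'\Pi\|\le C\varepsilon^{1/(4p)}$ and $\|\Pi K''\|\to0$. For $f(*)=0$, Lemma 3.1(1) applied to $P_r$ gives
$$\|[P,G_f]\|\le C_f\big(r/\varepsilon+s/r+\|K'\Pi\|\big)\to0. \tag{13}$$

**An asymptotically multiplicative lift.** Put $\Phi_\varepsilon(f)=V^*G_fV$ for $f(*)=0$, and extend unitally. These maps are $*$-linear and uniformly bounded in the supremum norm, so they extend to $C(M)$.

Suppose $f(*)=f'(*)=0$. The operator $G_fG_{f'}-G_{ff'}$ is uniformly bounded, and it is unchanged by right multiplication by $\Pi(1-\kappa(A))$. Since $\|\Pi(1-\kappa(A))V\|\to0$, (13) yields
$$\|\Phi_\varepsilon(f)\Phi_\varepsilon(f')-\Phi_\varepsilon(ff')\|\to0.$$

Modulo compact operators, $V^*U(\eta)V$ equals $\langle\rho_s,\rho_s(\cdot+\eta)\rangle W(\eta)$. The scalar factor is $\int e^{is\eta\cdot x}d\mu(x)$, for a fixed probability measure $\mu$ with Schwartz density. So for $f(*)=0$, the Calkin image of $\Phi_\varepsilon(f)$ is $\tau$ applied to
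$$x\mapsto\int f_{\varepsilon,y}(x+sx')\,d\mu(x').$$
On $X$, this function is within $C_fs/\varepsilon\to0$ of $f\circ g_{\varepsilon,y}$.

Take $\varepsilon_k\to0$, and let $g_k$ be the corresponding maps. For $f\in C(M)$, choose lifts of $\tau(f\circ g_k)$ at distance $o(1)$ from $\Phi_{\varepsilon_k}(f)$. In the notation of Lemma 4.1, this sequence of lifts is unique modulo $\mathcal J$. It defines a $*$-homomorphism $C(M)\to\mathcal B/\mathcal J$.

We obtain an extension of $C(M)$ by $\mathcal J$ whose $k$-th component has class $g_{k*}\tau=g_*\tau$. With $\mathbb Z/l$ coefficients, its boundary map takes values in
$$K_0(\mathcal J;\mathbb Z/l)=\bigoplus_k\mathbb Z/l.$$
It sends $c\in KU^1(M;\mathbb Z/l)$ to the constant sequence $\langle c,g_*\tau\rangle$, which must therefore vanish. These pairings, for all $l$, separate the elements of $KU_1(M)$. Hence $g_*\tau=0$.

### (c)⇒(b)

Put $d=2m-1$, $p=2m$ and $Y=X^{(d)}$. We represent any $z\in KU_1(Y)$ by a module that is $p$-summable on all Lipschitz functions.

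After subdivision, embed $Y$ as a full subcomplex of a triangulated sphere of large even dimension $N'$. Identify this sphere bi-Lipschitzly with the round sphere $S$, and put $O=S\setminus Y$.

Since $KU_1(S)=0$, the boundary map $\partial:KU_0(S,Y)\to KU_1(Y)$ is onto. By Poincaré duality, $z$ is the boundary of the class of the Dirac operator of $O$ twisted by a virtual bundle. Trivial bundles extend to $S$ and contribute zero. So we may twist by a projection $e:O\to M_l(\mathbb C)$.

Let $w$ be a smooth function on $O$ that is comparable to $\operatorname{dist}(\cdot,Y)$ and has bounded gradient. The barycentric deformation retraction of $O$ onto the complementary subcomplex has local Lipschitz constant at most $C/w$. Pulling back along it and smoothing, we may assume $|\nabla e|\le C/w$.

Let $D_0$ be the Dirac operator of $S$ tensored with $\mathbb C^l$, with grading $\gamma$ and Clifford multiplication $c$. Put
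$$D_1=w^{1/2}D_0w^{1/2},\qquad D=eD_1e+(1-e)D_1(1-e).$$
The operator $D_1$ is unitarily equivalent to the Dirac operator of the complete metric $w^{-2}g_S$ on $O$, and $D-D_1$ is bounded. Both are therefore essentially self-adjoint.

**Claim.** *We have $w\varphi(D)\in\mathcal L^p$ for every $\varphi\in C_c^\infty(\mathbb R)$.*

Choose a dyadic partition of unity $\eta_j=\eta(2^jw)$. The support $O_j$ of $\eta_j$ has volume at most $C2^{-j(N'-d)}$. By the Leibniz rule, the operators $(2^{-j}D_0+i)\eta_j(D_1+i)^{-1}$ are uniformly bounded. For $q>N'$, inequality (5), the homogeneity of $S$ and Weyl's law give
$$\|\eta_j(D_1+i)^{-1}\|_q^q\le C\operatorname{Tr}\big(1_{O_j}|2^{-j}D_0+i|^{-q}\big)\le C\operatorname{vol}(O_j)2^{jN'}\le C2^{jd}.$$
Fix an integer $k$ with $q=pk>N'$. Since $p>d$, summing over $j$ gives $w^{1/k}(D_1+i)^{-1}\in\mathcal L^{pk}$.

For large $\lambda$ and $0\le b\le1$, put $R_b=(D-b\,c(dw)+i\lambda)^{-1}$. The resolvent identity gives $w^{1/k}R_b\in\mathcal L^{pk}$. Also $w^bR_0=R_bw^b$, because $[D,w^b]=b\,c(dw)w^b$. Hence
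$$wR_0^k=(w^{1/k}R_{1-1/k})(w^{1/k}R_{1-2/k})\cdots(w^{1/k}R_0)\in\mathcal L^p.$$
This proves the claim.

For a Lipschitz function $f$ on $S$ we have $[D,f]=w\,c(df)$. Write $\varphi=\varphi_1\varphi_2$ in $C_c^\infty(\mathbb R)$. Then
$$[\varphi(D),f]=\varphi_1(D)[\varphi_2(D),f]+[\varphi_1(D),f]\varphi_2(D).$$
Both terms lie in $\mathcal L^p$, by Fourier inversion, Duhamel's formula and the claim.

Choose a Borel nearest-point map $\nu:S\to Y$. On $H=eL^2$, let $\pi(f)$ be multiplication by $f\circ\nu$. For Lipschitz $f$ on $Y$, the function $f\circ\nu$ differs from a Lipschitz extension of $f$ by at most $Cw$. Hence $[\varphi(D),\pi(f)]\in\mathcal L^p$.

Choose a smooth odd function $\chi:\mathbb R\to[-1,1]$ with $\chi(+\infty)=1$ and $\varphi=\sqrt{1-\chi^2}\in C_c^\infty(\mathbb R)$. On $H$, put
$$F=\gamma\big(2\varphi(D)^2-1\big)+2(\varphi\chi)(D).$$
Then $F=F^*=F^{-1}$. So $(H,\pi,F)$ is an ungraded Fredholm module, $p$-summable on Lipschitz functions.

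It remains to identify its class. By the Paschke duality description of $\partial$ [HR, Chapter 5], $z$ is the index of $\chi(D)$ in the algebra of operators that commute with $C(S)$ modulo compacts and are locally compact on $O$. Against such operators, $\pi(f)$ and any continuous extension of $f$ agree modulo compacts. We may thus compute this index in the essential commutant of $\pi(C(Y))$. Up to sign it is
$$\big[\tfrac12(1+F)\big]-\big[\tfrac12(1-\gamma)\big].$$
The second projection commutes with $\pi$, so it defines the zero class. Hence $F$ or $-F$ represents $z$. Pushing forward to $X$ proves (b). ∎
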